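\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\bA}{\mathbb A}\newcommand{\bC}{\mathbb C}\newcommand{\bI}{\mathbb I}
\newcommand{\bQ}{\mathbb Q}\newcommand{\bR}{\mathbb R}\newcommand{\bT}{\mathbb T}
\newcommand{\bV}{\mathbb V}\newcommand{\bZ}{\mathbb Z}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}\newcommand{\cW}{\mathcal W}
\newcommand{\fp}{\mathfrak p}\newcommand{\fpb}{{\bar{\mathfrak p}}}
\newcommand{\fv}{\mathfrak v}\newcommand{\fP}{\mathfrak P}\newcommand{\fY}{\mathfrak Y}
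\newcommand{\bfb}{\mathbf b}\newcommand{\bfc}{\mathbf c}\newcommand{\bft}{\mathbf t}
\newcommand{\bfE}{\mathbf E}\newcommand{\bfG}{\mathbf G}\newcommand{\bfT}{\mathbf T}
\newcommand{\sn}{\mathsf n}\newcommand{\uo}{\underline\omega}\newcommand{\ol}{\overline}
\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\U}{U}\DeclareMathOperator{\SU}{SU}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sel}{Sel}\DeclareMathOperator{\ord}{ord}\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Frac}{Frac}\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\length}{length}\DeclareMathOperator{\Frob}{Frob}\DeclareMathOperator{\Nm}{Nm}

\title[Poles of Klingen families]{Poles of Klingen Eisenstein families on U(3,1) and the Iwasawa--Greenberg main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
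We give a simpler proof of the theorem of Castella, Liu and Wan on one divisibility in the two-variable Iwasawa--Greenberg main conjecture for a weight two newform, ordinary or not. The Klingen Eisenstein series is normalized by its constant term and varies in one scalar weight. One Fourier--Jacobi coefficient shows that this family has poles at the zeros of the $p$-adic $L$-function, and the functional equation shows that one-variable families suffice. The proof needs no semi-ordinary Hida theory, triple product formula, non-vanishing modulo $p$ in auxiliary towers, or modularity lifting theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix an odd prime $p$ and an imaginary quadratic field $\cK$ in which $p=\fp\fpb$ splits. Castella, Liu and Wan \cite{CLW} bounded Greenberg's two-variable Selmer group of a weight two newform from below by a $p$-adic $L$-function, with no ordinarity hypothesis. Their bound is the main input in the proof of Kato's main conjecture at non-ordinary primes in \cite{CLW2}. This paper gives a simpler proof of it.

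Let $\pi$ be the automorphic representation of a newform of weight $2$, trivial character and square-free level prime to $p$. We assume throughout that some prime $q$ dividing the level does not split in $\cK$. Let $\rho$ be the Galois representation of $\pi$ over a sufficiently large finite extension $L/\bQ_p$, with determinant the inverse of the cyclotomic character $\epsilon$, and let $T_\pi$ be a stable lattice. Let $\Gamma_\cK$ be the Galois group of the $\bZ_p^2$-extension of $\cK$ and $\Psi$ its tautological character. Put $\Lambda_0=\cO_L[[\Gamma_\cK]]$ and $\Lambda=\hat\cO_L^{\rm ur}[[\Gamma_\cK]]$. For an algebraic Hecke character $\xi$ of $\cK$, set $\bfT=T_\pi(\epsilon^2\xi^{-1})\otimes\Lambda_0(\Psi^{-1})$. Writing $*$ for the Pontryagin dual, define
\[
 X=\ker\Big\{H^1(\cK,\bfT\otimes\Lambda_0^*)\longrightarrow\prod_{\fv\ne\fp}H^1(I_\fv,\bfT\otimes\Lambda_0^*)\Big\}^* .
\]

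We regard elements of $\Lambda$ as functions on the set $\cW$ of characters $\chi=\xi\tau$, where $\tau$ is a continuous character of $\Gamma_\cK$ with values in a finite extension of $\hat L^{\rm ur}$. The $p$-adic $L$-function $\cL=\cL_{\pi,\cK,\xi}\in\Frac\Lambda$ takes the value
\begin{equation}\label{eq:intp}
 \cL(\chi)=\Big(\frac{\Omega_p}{\Omega_\infty}\Big)^{2(k_2-k_1)}\frac{\Gamma(k_2)\Gamma(k_2-1)}{(2\pi i)^{2k_2-1}}\,
 \gamma\big(\tfrac32,\pi_p\times\chi_\fpb^{-1}\big)\,L^{\{p\}}\big(-\tfrac12,\pi_\cK\times\chi\big)
\end{equation}
at algebraic $\chi$ of type $(k_1,k_2)$ with $k_1\le0$ and $k_1+k_2\ge2$. Here $\Omega_p,\Omega_\infty$ are the CM periods and $\pi_\cK$ is the base change. As in \cite[\S1]{CLW}, we take its construction from \cite{EW,EL}: it is an element of $\Lambda$ divided by finitely many of the Euler polynomials
\[
 \cE_\fv(\chi)=\det\big(1-\Frob_\fv\mid(\rho\otimes\chi)^{I_\fv}\big),\qquad\fv\nmid p .
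\]

\begin{conj}[Greenberg \cite{Gr94}]
The characteristic ideal of $X\otimes\Lambda$ is generated by $\cL$.
\end{conj}

Let $\Gamma_\cK^+$ be the subgroup fixed by complex conjugation and $\Lambda^+=\hat\cO_L^{\rm ur}[[\Gamma^+_\cK]]$. Call a height one prime $\fP\subset\Lambda$ \emph{cyclotomic} if $\fP\cap\Lambda^+\ne0$. We prove Theorem~\ref{thm:main}, which is \cite[Theorem 8.2.1]{CLW}. Its substance is the inequality
\begin{equation}\label{eq:goal}
 \ord_\fP\cL\le\length_{\Lambda_\fP}(X\otimes\Lambda_\fP)\qquad\text{for every non-cyclotomic }\fP .
\end{equation}

The proof in \cite{CLW} builds on \cite{Wan}. It develops a two-variable semi-ordinary Hida theory and obtains an integral Klingen family by pullback from $\GU(3,3)$. To show that this family is primitive, it uses auxiliary CM families, the formulas of Rallis and Ichino, and non-vanishing theorems modulo $p$. (That step was adapted in \cite{CLWa} after a gap was found in the proof of those theorems.) Reducible components are excluded by modularity lifting.

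We keep the general method of Eisenstein congruences \cite{Ri,Wi,Ur,SU,HsE}, the group $\U(3,1)$, and Wan's idea of pairing a Fourier--Jacobi coefficient with a theta function and a CM form. The simplification comes from four changes.
\begin{enumerate}
\item We work on one line in $\cW$ at a time. On such a line the level is fixed, the weight is scalar, and a single $U_p$-operator suffices. Hida theory then takes a page (\S\ref{sec:Hida}). A component of the divisor of $\cL$ may miss these lines, but then its image under the functional equation meets them (\S\ref{sec:lines}).
\item We normalize the Eisenstein series by its constant term. The family then exists for formal reasons (\S\ref{sec:family}), and $\cL$ appears in the denominator of a Fourier--Jacobi coefficient (\S\ref{sec:FJ}). Reading congruences from denominators is Harder's point of view on Eisenstein classes.
\item Our section at $p$ can be paired with one fixed CM form of arbitrary conductor at $p$. The numerator is a product of two Katz $p$-adic $L$-functions, and changing the CM form translates them in the anticyclotomic direction. Strong approximation is enough to move their zeros off $\fP$ (\S\ref{sec:aux}).
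\item The trivial bound on Hecke eigenvalues of cusp forms gives all the irreducibility we need (\S\ref{sec:lattice}).
\end{enumerate}
No lemma of \cite{CLW} or \cite{Wan} is used. For the supplements in part (2) of the theorem we rely, as \cite{CLW} does, on results of Hida and Hsieh about $\cL$ itself.

\medskip
\noindent{\bf Notation.}
Fix $\cK\subset\bC$ and an isomorphism $\bC\cong\ol\bQ_p$ inducing $\fp$. Let $c$ be complex conjugation, $\eta$ the quadratic character of $\cK$, and $\delta=i|\delta|$ a square root of the discriminant. Let $\psi$ be the standard character of $\bQ\backslash\bA$, with $\psi_\infty(t)=e^{2\pi it}$. We write $[G]=G(\bQ)\backslash G(\bA)$. All $L$-functions omit the archimedean factor.

Reciprocity maps and Frobenius elements are geometric. A Hecke character $\chi$ has type $(k_1,k_2)$ if $\chi_\infty(z)=z^{k_1}\bar z^{k_2}$. We identify it with the Galois character $a\mapsto\chi(a)a_\fp^{k_1}a_\fpb^{k_2}$, so that $|\cdot|=|\cdot|_{\bA_\cK}$ corresponds to $\epsilon$. The symbol $\chi_\fv$ always denotes the smooth local component, and $\chi^\bQ=\chi|_{\bA^\times}$. The set $\cW$ contains characters of every type. For a character $\nu$ of $[\U(1)]$, put $\nu_\cK(a)=\nu(a/\bar a)$. Fix a Hecke character $\lambda$ with $\lambda^\bQ=\eta$ and $\lambda_\infty(z)=z/\sqrt{z\bar z}$.

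Enlarging $L$ does not affect \eqref{eq:goal}, and we do so freely. In particular, a given non-cyclotomic $\fP$ is assumed to remain prime under all further enlargements. Its zero set $Z(\fP)\subset\cW$ is infinite, and an element of $\Lambda\smallsetminus\fP$ has finitely many zeros on it.

\section{Hida theory for scalar weights on $\U(3,1)$}\label{sec:Hida}

\subsection{The groups}
Let $D$ be the quaternion algebra ramified at $q$ and $\infty$. Choose a positive integer $\mathfrak s$ prime to $p$ with $D\cong(\delta^2,-\mathfrak s)_\bQ$. Let $V=\cK^2$ with hermitian form $\diag(1,\mathfrak s)$, and let $H=\U(V)$. The adjoint group of $H$ is $D^\times/\bQ^\times$. So $H(\bA)$ acts on the Jacquet--Langlands transfer $\pi^D$, and the forms in $\pi^D$ pull back to functions on $[H]/H(\bR)$. Let $S$ be the set of primes that divide $2p\mathfrak s$ or at which $\cK$, $\pi$, $\xi$ or $\lambda$ ramifies.

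Let $\bV=\cK e\oplus V\oplus\cK e'$, where $e,e'$ are isotropic, orthogonal to $V$, and $\langle e,e'\rangle=1$. The form is linear in the first variable. Put $G=\U(\bV)$, with the integral structure given by $\cO_\cK^4$. The stabilizer of $\cK e$ is $P=MN$, with elements
\begin{align*}
 m(a,h)&:\ e\mapsto ae,\quad y\mapsto hy,\quad e'\mapsto\bar a^{-1}e',\\
 u(x,t)&:\ e\mapsto e,\quad y\mapsto y-\langle y,x\rangle e,\quad e'\mapsto e'+x+\big(t\delta-\tfrac12\langle x,x\rangle\big)e ,
\end{align*}
for $a\in\cK^\times$, $h\in H$, $x,y\in V$ and $t\in\bQ$. We view $H$ inside $M$. Let $w$ exchange $e,e'$ and fix $V$.

Identify $G(\bQ_p)=\GL(\bV_\fpb)=\GL_4(\bQ_p)$, so that $m(a,h)=\diag(a_\fpb,h,a_\fp^{-1})$. Let $Q\supset P(\bQ_p)$ be the upper triangular parabolic of type $(1,3)$. Put
\[
 \sn(\bfb)=\begin{pmatrix}1&\bfb\\0&1_3\end{pmatrix},\quad
 \bar\sn(\bfc)=\begin{pmatrix}1&0\\\bfc&1_3\end{pmatrix},\quad
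 \bft=\begin{pmatrix}p&0\\0&1_3\end{pmatrix},\quad
 K_p=\Big\{g\equiv\begin{pmatrix}1&*\\0&1_3\end{pmatrix}\bmod p^n\Big\}\subset\GL_4(\bZ_p).
\]
Let $K=K^pK_p$, where $K^p$ is a neat principal congruence subgroup of level supported on $S$.

\subsection{Modular forms and the Igusa variety}
A modular form of weight $k$ is a $G(\bQ)$-invariant function $f(z,g)$ on
\[
 \{z\in\bV\otimes_\cK\bC:\langle z,z\rangle<0\}\times G(\bA_f)/K
\]
that is holomorphic and homogeneous of degree $-k$ in $z$. The Shimura variety is a union of components of the PEL variety of $\GU(\bV)$, and $f$ is a section of $\uo^k$, where $\uo$ is the rank one summand of the Hodge bundle. Define
\[
 U_pf(z,g)=p^{k-3}\sum_{\bfb\bmod p}f(z,g\,\sn(\bfb)\bft),\qquad
 \langle a\rangle f(z,g)=f(z,g\diag(a,1_3))\quad(a\in\bZ_p^\times).
\]

Let $\cO$ be the ring of integers of a large finite extension of $\bQ_p$, with uniformizer $\varpi$. Over the ordinary locus of the toroidal compactification of level $K^p$, consider the finite \'etale cover $\fY$ that trivializes the multiplicative part of the $p^n$-torsion of the semi-abelian scheme. It is a smooth formal $\cO$-scheme of relative dimension $3$. Let $Y$ be its special fibre and $\partial$ its boundary. We use the following standard geometry; see \cite[Chapters 5--8]{LanO} and \cite[\S\S2--3]{HsE}.
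\begin{itemize}
\item[(I1)] $Y$ is proper over the ordinary locus of the minimal compactification, which is affine, and $H^i(Y,\cO_Y(-\partial))=0$ for $i>0$ \cite[\S8.2.1]{LanO}.
\item[(I2)] The isomorphisms of $\mu_{p^\infty}$ with the multiplicative part of the $\fpb^\infty$-torsion form a $\bZ_p^\times$-torsor over $\fY$, whose associated line bundle is $\uo$. For sufficiently divisible $d\in(p-1)\bZ_{>0}$, a power of the Hasse invariant lifts to a form $\mathsf A$ of weight $d$. On the torsor, $\mathsf A\equiv1\bmod\varpi$.
\item[(I3)] The generic fibre of $\fY$ is open and closed in the locus $|\mathsf A|=1$ of the toroidal compactification of level $K$.
\item[(I4)] The element $\bft^{-1}$ induces a finite flat endomorphism of $\fY$ of degree $p^3$, compatible with the torsor and the boundary. Up to a central Hecke operator it is division by the canonical subgroup, so for some $a\ge1$ its $a$-th iterate reduces to the $p^a$-th power map of $Y$. Its trace is divisible by $p^3$, and $p^{-3}$ times the trace agrees with $U_p$ on classical forms.
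\item[(I5)] The components of $\partial$ are smooth, proper and geometrically connected. They are indexed by the finite set $\mathcal C$ of classes in $P(\bQ)\backslash G(\bA_f)/K$ that have a representative $g$ with $g_p\in Q\cap\GL_4(\bZ_p)$. On the formal completion at $g$, the cocharacter $e$ of the toric part trivializes the torsor. The resulting Fourier--Jacobi expansion of a classical form is its analytic expansion on $\langle z,e\rangle=1$ \cite{LanC}. (We scale the identification of $\uo$ with the tautological bundle so that no constant intervenes.) The coefficient of a given index lies in a finite $\cO$-module that is independent of the weight.
\end{itemize}

\subsection{The control theorem}
Let $\Gamma'$ be the Galois group of the $\bZ_p$-extension of $\cK$ unramified outside $\fpb$. Put $\bI=\cO[[\Gamma']]$, and let $\kappa:\bZ_p^\times=\cO_{\cK,\fpb}^\times\to\bI^\times$ be given by the reciprocity map. The torsor defines a line bundle $\uo^\kappa$ on $\fY\hat\otimes\bI$, and $U_p$ acts on its sections by (I4).

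After replacing $d$ by a multiple, there is an everywhere unramified Hecke character $\vartheta$ of type $(0,d)$ whose Galois character factors through $\Gamma'$. At $\vartheta^j$ the bundle $\uo^\kappa$ specializes to $\uo^k$. Here and below $k=jd$.

\begin{thm}\label{thm:control}
The limit $e_{\ord}=\lim U_p^{r!}$ exists on $H^0(\fY,\uo^\kappa)$. Put
\[
 \cM=e_{\ord}H^0(\fY,\uo^\kappa),\qquad\cM^0=e_{\ord}H^0(\fY,\uo^\kappa(-\partial)).
\]
\begin{enumerate}
\item These are finite free $\bI$-modules, and their formation commutes with specialization at $\vartheta^j$.
\item The constant terms give an exact sequence $0\to\cM^0\to\cM\to e_{\ord}\bI^{\mathcal C}\to0$.
\item For $j\gg0$, the specialization of $\cM^0$ at $\vartheta^j$ consists of restrictions of classical ordinary cusp forms of weight $k$ and level $K$.
\end{enumerate}
\end{thm}

\begin{proof}
We begin modulo $\varpi$, with an argument of Anderson \cite{An}. By (I1), $B=H^0(Y,\cO_Y)$ is a finitely generated algebra over a finite field. By (I4), $U=U_p^a$ satisfies $U(f^{p^a}g)=fU(g)$. Fix generators of $B$, and let $B_i$ be the span of the monomials of degree at most $i$. Every monomial is $f^{p^a}g$ with $g$ in a fixed finite set, so $U(B_i)\subset B_{i/2+C}$ for some integer $C$. Hence the finite set $B_{2C}$ is stable under $U$, and every element of $B$ is carried into it by a power of $U$. So $U_p$ is locally finite on $B$, and $e_{\ord}B$ is finite.

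Modulo the maximal ideal of $\bI$, the bundle $\uo^\kappa$ is $\cO_Y$. By (I1) and d\'evissage, $H^1(\uo^\kappa(-\partial)\otimes J)=0$ for every $\bI$-module $J$ of finite length. With (I5) this gives an exact sequence
\[
 0\to H^0(\uo^\kappa(-\partial)\otimes J)\to H^0(\uo^\kappa\otimes J)\to J^{\mathcal C}\to0
\]
whose terms are exact functors of $J$. By d\'evissage again, $U_p$ is locally finite on each term, with finite ordinary part. When $J$ is an Artinian quotient of $\bI$, exactness shows that these ordinary parts are free over $J$ and compatible with base change. Passing to the limit gives (1) and (2).

For (3) we follow Hida \cite{Hi02}. The locus $|\mathsf A|=1$ in the minimal compactification of level $K$ is affinoid. The quotients $f/\mathsf A^i$, with $f$ a cusp form of weight $id$, are dense in the ideal of functions on it that vanish at the cusps. By (I3), extension by zero embeds $H^0(\fY,\cO_\fY(-\partial))$ in this ideal. So a basis of $e_{\ord}H^0(Y,\cO_Y(-\partial))$ lifts to finitely many quotients $f/\mathsf A^i$ with a common $i$. For $j\ge i$, the classical forms $e_{\ord}(f\mathsf A^{j-i})$ reduce to the same basis. They generate by Nakayama's lemma.
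\end{proof}

\subsection{Galois representations}\label{sec:Gal}
Let $G_S$ be the Galois group of the maximal extension of $\cK$ unramified outside $S$. A cusp form of weight $k\ge4$, extended by zero to $\GU(\bV)$, generates a sum of cohomological cuspidal representations $\Pi$. By \cite[Theorem A.1]{Sh}, \cite{MW} and \cite[Theorem A]{BGGT}, each $\Pi$ has a semisimple representation $\sigma:G_S\to\GL_4(\ol\bQ_p)$ with the following properties.
\begin{itemize}
\item[(G1)] $(\sigma^c)^\vee\cong\sigma\otimes\epsilon$.
\item[(G2)] At $\fpb$, it is de Rham with Hodge--Tate weights $k-2,1,0,-1$, where $\epsilon$ has weight $1$.
\item[(G3)] At every split prime $\fv$, including $\fpb$, its semisimplified Weil--Deligne representation corresponds to the cuspidal support of the representation $\Pi_\fv\otimes|\det|^{-1/2}$ of $\GL(\bV_\fv)$.
\end{itemize}
Cusp forms are bounded, so an eigenvalue of a Hecke operator is at most its degree in absolute value. This gives a fourth property.
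\begin{itemize}
\item[(G4)] For a fixed split $\fv$ outside $S$, the eigenvalues of $\sigma(\Frob_\fv)$ are bounded in $\bC$, independently of $k$ and $\Pi$.
\end{itemize}

Let $\bT\subset\mathrm{End}_\bI(\cM^0)$ be generated by $U_p$, the $\langle a\rangle$, and the spherical Hecke operators at split primes outside $S$. Its points above the $\vartheta^j$ with $j\gg0$ are called classical. They are Zariski dense. Define a character $\varsigma:G_\fpb\to\bT^\times$ of the decomposition group by $\varsigma(p)=U_p$ and $\varsigma(a)=\langle a\rangle\kappa(a)a^{-2}$ for $a\in\bZ_p^\times$.

\begin{prop}\label{prop:Gal}
The algebra $\bT$ is reduced. There is a continuous pseudo-character $\Tr:G_S\to\bT$ that specializes to the trace of $\sigma$ at each classical point. Each such $\sigma$ has a line on which $G_\fpb$ acts by the specialization of $\varsigma$.
\end{prop}

\begin{proof}
The part of $\Pi_\fpb^{K_p}$ on which $U_p$ is invertible embeds in the unnormalized Jacquet module for $Q$, with $U_p$ acting as $p^k\bft$ \cite[\S4.1]{Cas}. An ordinary eigensystem therefore gives a character $\mu$ of the $\GL_1$-factor with $p^k\mu(p)$ a unit, and $\mu|\cdot|^{-3/2}$ lies in the cuspidal support. By (G3), $\mu|\cdot|^{-2}$ occurs in $D_{\rm pst}(\sigma|_{G_\fpb})$.

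Its slope is $2-k$. By (G2) this is the lowest Hodge slope, which has multiplicity one. Weak admissibility now shows that all slopes are at least $2-k$ and that the part of slope $2-k$ is a line. This line is killed by the monodromy operator and is weakly admissible. The corresponding subrepresentation is $a\mapsto\mu(a)|a|^{-2}a^{k-2}$, which is the specialization of $\varsigma$.

In particular $\mu|\cdot|^{-3/2}$ occurs only once in the cuspidal support. By the geometric lemma, $\GL_1$ acts by scalars on the generalized $\mu$-eigenspace of the Jacquet module. So $\bT$ acts semisimply in each classical weight, and is reduced. The pseudo-character exists by (G3) and the Chebotarev density theorem.
\end{proof}

\section{The auxiliary data}\label{sec:aux}

\subsection{The $p$-adic $L$-functions}
The first lemma compares two constructions of $\cL$, as in \cite[Proposition 2.4]{CW}.

\begin{lemma}\label{lem:int}
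We have $\cL\in\Lambda$. A cyclotomic prime dividing $\cL$ has nonzero intersection with $\cO_L[[\Gamma^+_\cK]]$.
\end{lemma}

\begin{proof}
Let $g$ be an ordinary $p$-stabilized newform of weight $k+1\ge5$, and $f$ the newform of $\pi$. Hida \cite[Theorem 5.1]{Hi88} constructs a bounded measure on $\bZ_p^\times$, with values in a finite extension of $\bQ_p$, whose value at a character $\varepsilon$ of large conductor $p^r$ is a fixed nonzero multiple of
\[
 \mathfrak g(\varepsilon)^2\big(p^{2k-3}a_p(g)^{-2}\big)^r\,L(k,g\times f\times\varepsilon^{-1}).
\]
Here $\mathfrak g$ is the Gauss sum; see also \cite[\S2]{Lo}. Take $\chi\in\cW$ of type $(0,k)$, and let $g$ be the ordinary twist of the theta series of $\chi|\cdot|^{-k}$. Away from $p$, inertia acts unipotently for $f$ and through a finite group for $g$. So the Rankin convolution has the primitive Euler factors. Comparing with \eqref{eq:intp}, we see that on the line of cyclotomic twists of $\chi$, the function $\cL$ is a constant times a nonzero bounded power series over a finite extension of $\bQ_p$.

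A polar prime of $\cL$ divides some $\cE_\fv$. Since $\Frob_\fv$ has infinite order in the cyclotomic $\bZ_p$-extension, the zero set of this prime meets each of the lines above. For different $k$ these lines are disjoint, so one of them meets it at a point where the numerator of $\cL$, in lowest terms, is nonzero. Then $\cL$ has a pole on that line, a contradiction. The second assertion holds because the zeros of the power series are algebraic over $\bQ_p$.
\end{proof}

Put $\cL^S=\cL\prod\cE_\fv$, the product being over the $\fv\nmid p$ above $S$. We need two other $p$-adic $L$-functions. The Katz function $\cL^S_{\rm Katz}$ \cite[Theorem II.4.14]{dS} is a nonzero element of $\Frac\Lambda$ on each translate $\cW\mu$, for $\mu$ algebraic and unramified outside $S$. At a character $\chi'$ of type $(a,b)$ with $0\le-a<b$ its value is
\begin{equation}\label{eq:Katz}
 C_1^aC_2^b\,\Gamma(b)\,\gamma(0,\chi'_\fpb)^{-1}L^S(0,\chi'),
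\end{equation}
for nonzero constants $C_1,C_2$. The Kubota--Leopoldt function $\cL_\bQ^S\in\Frac\Lambda^+$ satisfies
\begin{equation}\label{eq:KL}
 \cL_\bQ^S(\chi)=(2\pi i)^{2-k}\,\Gamma(k-2)\,\gamma\big(3,(\chi^\bQ_p)^{-1}\big)L^S(-2,\chi^\bQ)
\end{equation}
for $\chi$ of type $(0,k)$ with $k\ge4$ even.

\subsection{The Weil representation}
Let $\omega$ be the Weil representation of $(N\rtimes H)(\bA)$ attached to $\psi$ and $\lambda$, with inner product $(\,,)$ and theta functions $\theta_\phi$. Call a pure tensor $\phi$ \emph{standard} if $\phi_\infty$ is the Gaussian and $\phi_\ell$ is spherical for $\ell\notin S$. Call a pure tensor $\varphi\in\pi^D$ standard if it is spherical outside $S$. We recall four facts; see \cite{GR,HKS}.
\begin{itemize}
\item[(W1)] $H(\bR)$ acts on $\phi_\infty$ by $\det$, and $(\omega(u(x,t))\phi_\infty,\phi_\infty)=e^{2\pi it-\pi\langle x,x\rangle/|\delta|}$.
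\item[(W2)] Define $H^\square,N^\square,\omega^\square$ in the same way from $V^\square=V\oplus(-V)$, and let $\Delta\subset V^\square$ be the diagonal. Then $\omega^\square=\omega\otimes\bar\omega$, with $N\rtimes H$ acting on the first factor. The functional $\mathrm{tr}(\phi\otimes\bar\phi')=(\phi,\phi')$ is invariant under $u(\Delta,0)$. It transforms under the stabilizer of $\Delta$ in $H^\square$ by $(\lambda|\cdot|^{1/2})\circ\det_\Delta$.
\item[(W3)] Let $\theta^\varkappa_\phi$ be the component of $\theta_\phi|_{[H]}$ with central character $\varkappa$. For standard $\phi$ it is a Hecke eigenform outside $S$, with base change parameter $\lambda\oplus\varkappa_\cK\lambda^{-1}$.
\item[(W4)] Sending $\phi'\otimes\bar\phi$ to $\Phi(x)=(\omega(u(x,0))\phi',\phi)$ identifies $\omega\otimes\bar\omega$ with the Schr\"odinger model $\mathcal S(V(\bA))$ for the dual pair $H\times\U(1,1)$. Its theta kernel satisfies $\Theta_\Phi(m,1)=\sum_{x\in V}\Phi(m^{-1}x)=\theta_{\phi'}(m)\ol{\theta_\phi(m)}$. A unipotent element $b\in\bA$ of $\U(1,1)$ acts by $\psi(b\langle x,x\rangle)$. Up to an automorphic character, the first factor of the torus $\U(1)\times\U(1)\subset\U(1,1)$ acts on $\phi'$ through the centre of $H$.
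\end{itemize}
For $\varphi\in\pi^D$ and an automorphic form $h$ on $H$, define the $H(\bA)$-invariant form
\[
 \cT(\varphi,\phi,h)=\int_{[H]}\varphi(m)\,\ol{\theta_\phi(m)}\,h(m)\,dm .
\]

\subsection{Toric periods of $p$-power conductor}

\begin{lemma}\label{lem:tower}
Let $W=W_1\perp W_2$ be a hermitian plane over $\cK$, and $T_1=\U(W_1)\subset\U(W)$. Let $f$ be a bounded automorphic form on $\U(W)$ that transforms by a character of $T_1(\bR)$. Suppose that $f(1)\ne0$ and $\int_{[\SU(W)]}f=0$. Then there are infinitely many characters $\nu$ of $[T_1]$ such that
\[
 \int_{[T_1]}f(tg_p)\nu(t)\,dt\ne0\quad\text{for some }g_p\in\U(W)(\bQ_p).
\]
\end{lemma}

\begin{proof}
Otherwise there is an open subgroup $T_0\subset T_1(\bQ_p)$ with $f(t_0g_p)=f(g_p)$ for all $t_0\in T_0$ and all $g_p$. Take a split prime $\ell\neq p$ and an element $\alpha\in T_1(\bQ)$ that is a unit away from $\ell$ but not at $\ell$. After raising $\alpha$ to a power, $\alpha_p\in T_0$, and the finite components of $\alpha$ away from $p\ell$ fix $f$. Left invariance under $\alpha$ then gives a constant $C\ne0$ such that
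\[
 f(g)=C^if(g\alpha_\ell^{-i})\qquad(i\in\bZ)
\]
for all $g\in\SU(W)(\bQ_p)$. By strong approximation at $p$, this holds for all $g\in\SU(W)(\bA)$.

Let $K_\ell\subset\SL_2(\bQ_\ell)$ be an open subgroup fixing $f$. The restriction of $f$ to $\SU(W)(\bA)$ is thus right invariant under every $\alpha_\ell^{-i}K_\ell\alpha_\ell^i$. These groups contain all upper and lower unipotent matrices, so they generate $\SL_2(\bQ_\ell)$. By strong approximation at $\ell$ the restriction is constant. This contradicts the hypotheses.
\end{proof}

\subsection{The choice of the CM form}
Let $\nu,\varkappa$ be characters of $[\U(1)]$, unramified outside $S$, with $\nu_\infty=1$ and $\varkappa_\infty(a)=a^2$. Put
\[
 h=\theta_{\phi'}^\varkappa\cdot(\nu\circ\det),\qquad\nu_1=\nu_\cK,\qquad\nu_2=\nu_\cK\varkappa_\cK\lambda^{-2},\qquad
 \cL_i(\chi)=\cL^S_{\rm Katz}(\chi\nu_i|\cdot|^{-1}).
\]
The parameter of $h$ is $\nu_1\lambda\oplus\nu_2\lambda$. The types of $\nu_1$ and $\nu_2$ are $(0,0)$ and $(1,-1)$.

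\begin{prop}\label{prop:aux}
Let $\fP$ be non-cyclotomic. One can choose $\nu,\varkappa$ and standard $\varphi,\phi,\phi'$ such that $\cT(\varphi,\phi,h)\ne0$ and $\cL_1,\cL_2$ are units in $\Lambda_\fP$.
\end{prop}

\begin{proof}
\emph{Step 1: translation.} Let $b\in\Lambda$ be nonzero. The fibres of $\chi\mapsto(\chi/\xi)|_{\Gamma_\cK^+}$ meet $Z(\fP)$ in finite sets, and $b$ vanishes identically on only finitely many of them. Choose $x_0\in Z(\fP)$ on another fibre. By Weierstrass preparation, $b(x_0\tau)\ne0$ for all but finitely many characters $\tau$ of $\Gamma_\cK/\Gamma_\cK^+$. For those $\tau$, the translate of $b$ by $\tau$ is not in $\fP$.

Now let $\nu'$ run through an infinite set of characters of $[\U(1)]$, unramified outside $S$, with fixed archimedean component and bounded conductor away from $p$. The $\nu'_\cK$ lie in finitely many cosets of the group of finite order characters of $\Gamma_\cK/\Gamma_\cK^+$. Apply the previous paragraph to the numerator and denominator of the Katz function. We find that, for any fixed $\mu$, the function $\chi\mapsto\cL_{\rm Katz}^S(\chi\mu\nu'_\cK)$ is a unit at $\fP$ for some $\nu'$ in the set.

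\emph{Step 2: the choice of $\nu$.} Let $x_1=(1,0)\in V$, with stabilizer $T_1=\U(x_1^\perp)$. Take a standard $\varphi$ with $\varphi(1)\ne0$. Its integral over $[\SU(V)]$ vanishes because $\pi^D$ is not one-dimensional. By Lemma~\ref{lem:tower} and Step 1, after translating $\varphi$ at $p$ we can choose $\nu$ so that $\cL_1$ is a unit at $\fP$ and the function
\[
 \mathcal P(m)=\int_{[T_1]}\varphi(tm)\,\nu(\det tm)\,dt
\]
is nonzero at $m=1$.

\emph{Step 3: the choice of $\varkappa$.} Let $\Phi_\infty$ be the Gaussian. Let $\Phi_\ell$ be the characteristic function of the standard lattice for $\ell\notin S$, and of a small neighbourhood of $x_1$ for $\ell\in S$. Consider the theta lift
\[
 f(g)=\int_{[H]}\Theta_\Phi(m,g)\,\varphi(m)\,\nu(\det m)\,dm
\]
to $\U(1,1)$. It is cuspidal, because $V$ is anisotropic and $\varphi\cdot\nu\circ\det$ has integral zero. Its Fourier coefficient of index $1$ at the identity is
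\[
 \int_{T_1(\bA)\backslash H(\bA)}\Phi(m^{-1}x_1)\,\mathcal P(m)\,dm .
\]
For $\ell\notin S$, the group $H(\bZ_\ell)$ is transitive on integral vectors of norm $1$. So $\mathcal P(m)=\mathcal P(1)$ wherever $\Phi(m^{-1}x_1)\ne0$, and the coefficient is nonzero. As $\bQ+\bQ_p$ is dense in $\bA$, the form $f$ is nonzero at a unipotent element of $\U(1,1)(\bQ_p)$. Translating $\Phi_p$, we may assume that $f(1)\ne0$.

Apply Lemma~\ref{lem:tower} to $f$. Each $g_p\Phi$ is a finite sum of standard tensors $\phi'\otimes\bar\phi$, whose components away from $p$ lie in a fixed finite set. By (W4) we obtain infinitely many $\varkappa$, of bounded conductor away from $p$, for which $\cT(\varphi,\phi,h)\ne0$ with some standard $\phi,\phi'$. By Step 1, $\cL_2$ is a unit at $\fP$ for one of them.
\end{proof}

From now on we fix $\fP$ and such a choice of data.

\section{The Klingen family on a line}\label{sec:family}

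Let $x\in\cW$ have finite order on the inertia group $I_\fp$. Let $\cW_x$ be the line of twists of $x$ by characters of $\Gamma'$. The restriction to $\cO_{\cK,\fv}^\times$ is constant along $\cW_x$ for every $\fv\ne\fpb$. The line contains finite order characters $\chi_0$ whose conductor $p^n$ at $\fpb$ is arbitrarily large. We choose $n$ below, put $\chi_j=\chi_0\vartheta^j$, and use $\chi_0$ to view elements of $\bI$ as functions on $\cW_x$.

\subsection{The local sections}\label{sec:sections}
Let $\chi=\chi_j$, of type $(0,k)$ with $k>6$. Suppose that $F:G(\bA_f)\to\pi^D$ is smooth and satisfies
\begin{equation}\label{eq:ind}
 F(u\,m(a,m_1)g)=\chi(a)\,m_1\cdot F(g)\qquad(u\in N(\bA_f),\ m_1\in H(\bA_f)).
\end{equation}
Then
\[
 E(z,g)=\sum_{\gamma\in P(\bQ)\backslash G(\bQ)}\langle\gamma z,e\rangle^{-k}F(\gamma g)(1)
\]
converges absolutely to a modular form of weight $k$. Representatives for the sum are $1$ and the $wu$ with $u\in N(\bQ)$. The constant term at $g$ is $F(g)(1)$, because $\int_\bR(a-it)^{-k}dt=0$ for $\operatorname{Re}a>0$.

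We take $F=\bigotimes F_\ell$. For $\ell\notin S$, let $F_\ell$ be spherical with $F_\ell(1)=\varphi_\ell$. For $\ell\in S\smallsetminus\{p\}$, choose an open subgroup $N_\ell\subset N(\bZ_\ell)$ fixing $\phi_\ell$. Let $F_\ell$ be supported on $P(\bQ_\ell)wN_\ell$ and equal to $\varphi_\ell$ on $wN_\ell$.

At $p$, put $\psi'(z)=\psi_p(z/\delta_\fpb)$, a character of conductor $\bZ_p$. Realize $\omega_p$ on Schwartz functions of a column vector $s\in\bQ_p^2$ by
\begin{equation}\label{eq:Schr}
 \omega(u)\phi_p(s)=\psi'\big(z+\bfb(s-\bfc)\big)\,\phi_p(s-\bfc),\qquad
 u=\begin{pmatrix}1&\bfb&z\\&1_2&\bfc\\&&1\end{pmatrix}.
\end{equation}
The centre of $H(\bQ_p)$ acts on this model by multiples of dilations, and on $\varphi$ and $h$ by characters. So dilating $\phi_p$ multiplies $\cT(\varphi,\phi,h)$ by a nonzero constant. Choose $r\ge1$ such that $1+p^rM_2(\bZ_p)$ fixes $\varphi_p$. After a dilation,
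\begin{equation}\label{eq:v}
 \ol{\phi_p(s)}=\int v(y)\,\psi'(ys)\,dy
\end{equation}
for a Schwartz function $v$ on row vectors that is supported in $p^r\bZ_p^2$. Choose $r'\ge r$ such that $v$ is invariant under $p^{r'}\bZ_p^2$. Let $F_p$ be supported on the product of $P(\bQ_p)$ with the opposite unipotent radical, and put
\[
 F_p\left(\begin{pmatrix}1&&\\&1_2&\\&y&1\end{pmatrix}\bar\sn(\bfc)\right)=v(y)\,\mathbf 1_{p^n\bZ_p^3}(\bfc)\,\varphi_p .
\]
The restriction $F_p|_Q$ is right invariant under $\diag(1,1+p^{n_0}M_3(\bZ_p))$, for some $n_0\geq1$ that depends only on $v$, $\varphi_p$ and $\chi_\fp|_{\bZ_p^\times}$. We now fix $\chi_0$ so that
\begin{equation}\label{eq:n}
 n\text{ exceeds }2r',\ n_0,\text{ and the conductor exponents of }\chi_{0,\fp},\ \nu_{1,\fpb},\ \nu_{2,\fpb}.
\end{equation}

\begin{lemma}\label{lem:Up}
The section $F_p$ is fixed by $K_p$. Moreover $\langle a\rangle F_p=\chi_\fpb(a)F_p$ and $U_pF_p=p^k\chi_\fpb(p)F_p$.
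\end{lemma}

\begin{proof}
For $g\in Q$ we have $F_p(g\bar\sn(\bfc))=F_p(g)\mathbf 1_{p^n\bZ_p^3}(\bfc)$. The first two assertions follow from this and the identity
\[
 \bar\sn(\bfc)\,\sn(\bfb)=\begin{pmatrix}(1+\bfb\bfc)^{-1}&\bfb\\0&1_3+\bfc\bfb\end{pmatrix}\bar\sn\Big(\frac{\bfc}{1+\bfb\bfc}\Big).
\]
The function $U_pF_p$ is fixed by $K_p$ and supported on $Q\,\bar\sn(p^{n-1}\bZ_p^3)K_p$. For $g\in Q$ and $\bfc\in p^{n-1}\bZ_p^3$, the same identity and $n-1\ge n_0$ give
\[
 U_pF_p(g\bar\sn(\bfc))=p^{k-3}\chi_\fpb(p)\,F_p(g)\sum_{\bfb\bmod p}\chi_\fpb(1+\bfb\bfc)^{-1}.
\]
Since $\chi_\fpb$ has conductor $p^n$, the sum is $p^3$ if $\bfc\in p^n\bZ_p^3$ and is $0$ otherwise.
\end{proof}

\subsection{The family}
Write $F_j,E_j$ for the section and the series attached to $\chi_j$. For $g\in G(\bA_f)$ choose a finite idele $a(g)$ with $\bA_{\cK,f}e\cap g\hat\cO_\cK^4=a(g)\hat\cO_\cK e$. As $\vartheta$ is unramified,
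\begin{equation}\label{eq:Fj}
 F_j(g)=\vartheta(a(g))^jF_0(g).
\end{equation}
So all the $E_j$ have a common level $K$, which does not depend on the choice of $\vartheta$. We apply \S\ref{sec:Hida} at this level.

Each $E_j$ is an eigenform. Its spherical eigenvalues correspond under (G3) to
\begin{equation}\label{eq:EisGal}
 \alpha\oplus\rho\oplus\beta,\qquad\alpha=\chi\epsilon^{-2},\quad\beta=\chi^{-c}\epsilon .
\end{equation}
By Lemma~\ref{lem:Up} it is ordinary, and its eigenvalues at $p$ send $\varsigma$ to $\alpha|_{G_\fpb}$. All these eigenvalues are interpolated by an $\bI$-valued character $\lambda_{\rm Eis}$ of the abstract Hecke algebra.

\begin{prop}\label{prop:family}
There is an eigenvector $\bfE\in\cM\otimes\Frac\bI$, with eigenvalues $\lambda_{\rm Eis}$, that specializes to $E_j$ for $j\gg0$. It has the same constant terms as some $\bfG\in\cM$.
\end{prop}

\begin{proof}
For $g$ as in (I5), the idele $a(g)$ can be taken trivial at $p$. By \eqref{eq:Fj}, the constant terms of the $E_j$ are then interpolated by an element of $\bI^{\mathcal C}$. This element is fixed by $e_{\ord}$ because its specializations are. By Theorem~\ref{thm:control}(2) it lifts to some $\bfG\in\cM$. Thus $E_j-\bfG(\chi_j)$ lies in the $\ol\bQ_p$-span of the specialization of $\cM^0$.

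Fix a split $\fv$ outside $S$, and consider the Hecke operator that gives the trace of $\Frob_\fv$. Substituting it in its characteristic polynomial on $\cM^0$ gives an operator $\mathsf h$ that kills $\cM^0$. The trace of $\Frob_\fv$ on \eqref{eq:EisGal} tends to infinity in $\bC$ with $j$. So $\lambda_{\rm Eis}(\mathsf h)\ne0$, by (G4) and Theorem~\ref{thm:control}(3). Take $\bfE=\mathsf h\bfG/\lambda_{\rm Eis}(\mathsf h)$.
\end{proof}

\section{A Fourier--Jacobi coefficient of the Klingen family}\label{sec:FJ}

\subsection{The formula and the unfolding}
Let $\phi^\sharp$ be obtained from $\phi$ by replacing $\phi_p$ with the characteristic function of $p^n\bZ_p^2$. Put $z_0=e'-e$. For a modular form $f$, define
\[
 \cF(f)=\int_{[N\rtimes H]}f(g_\infty z_0,g_f)\,\ol{\theta_{\phi^\sharp}(g)}\,h(g)\,dg .
\]
The domain is compact. The integral depends only on the Fourier--Jacobi coefficients of index $1$ at finitely many $g_f$, and by weak approximation these can be taken integral at $p$. Also $\langle g_\infty z_0,e\rangle=1$. By (I5), $\cF$ is therefore a linear form, independent of $k$, on a finite-dimensional space of coefficients. After enlarging $\cO$, it is interpolated by an $\bI$-linear map $\cF:\cM\to\bI[1/p]$.

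\begin{thm}\label{thm:FJ}
On $\cW_x$, up to a function without zeros or poles,
\[
 \cF(\bfE)=\frac{\cL_1\,\cL_2}{\cL^S\,\cL^S_\bQ}.
\]
\end{thm}

Write $a_j\doteq b_j$ if $a_j=C_1C_2^jb_j$ for $j\gg0$, with nonzero constants $C_1,C_2$. The next lemma lets us ignore periods and Gauss sums.

\begin{lemma}\label{lem:unit}
Let $b$ be a quotient of bounded power series on $\cW_x$ with $b(\chi_j)\doteq1$. Then $b$ has no zeros or poles.
\end{lemma}

\begin{proof}
The identity $b(\chi\vartheta)=C_2b(\chi)$ holds at infinitely many points, hence everywhere. So the divisor of $b$, which is finite, is invariant under a translation of infinite order.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:FJ}]
The term $\gamma=1$ of $E_j$ is invariant under $N(\bA)$ and contributes nothing. Unfolding the other terms, and using that $w$ commutes with $H$, gives
\[
 \cF(E_j)=\int_{N(\bA)}\langle wu_\infty z_0,e\rangle^{-k}\;\cT\big(F_j(wu_f),\,\omega(u)\phi^\sharp,\,h\big)\,du .
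\]
Theta functions are bounded, so this converges absolutely for $k>6$. We integrate one place at a time, keeping the other components of the three vectors fixed.

At $\infty$ we have $\langle wu(x,t)z_0,e\rangle=-(1+\frac12\langle x,x\rangle-i|\delta|t)$, and
\[
 \int_\bR\big(1+\tfrac12\langle x,x\rangle-i|\delta|t\big)^{-k}e^{-2\pi it}\,dt
 =\frac{(2\pi/|\delta|)^k}{\Gamma(k)}\,e^{-2\pi/|\delta|}\,e^{-\pi\langle x,x\rangle/|\delta|}.
\]
By (W1) and Schur orthogonality, the integral over $x$ returns a nonzero multiple of $\phi_\infty$. So this place contributes a factor $\doteq\Gamma(k)^{-1}$. A prime $\ell\in S\smallsetminus\{p\}$ contributes the volume of $N_\ell$. The remaining places are treated in Lemmas~\ref{lem:ur} and~\ref{lem:p} below. Since $\cT(\varphi,\phi,h)\ne0$, the result is
\[
 \cF(E_j)\doteq\frac1{\Gamma(k)}\cdot\frac{L^S(-1,\chi_j\nu_1)\,L^S(-1,\chi_j\nu_2)}{L^S(-\frac12,\pi_\cK\times\chi_j)\,L^S(-2,\chi_j^\bQ)} .
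\]

Compare this with \eqref{eq:intp}, \eqref{eq:Katz} and \eqref{eq:KL}. By \eqref{eq:n}, every character in a $\gamma$-factor there is ramified and varies with $j$ by powers of an unramified character. So these factors are $\doteq1$. The gamma functions in $\cL_1,\cL_2,\cL^S,\cL_\bQ^S$ are, in order, $\Gamma(k-1)$, $\Gamma(k-2)$, $\Gamma(k)\Gamma(k-1)$ and $\Gamma(k-2)$. Hence $\cF(E_j)\doteq(\cL_1\cL_2/\cL^S\cL^S_\bQ)(\chi_j)$, and Lemma~\ref{lem:unit} applies.
\end{proof}

\subsection{The unramified places}
The next computation combines the doubling integral with Ikeda's description of Fourier--Jacobi coefficients of Siegel sections \cite{Ik}. It is a local form of the computation in \cite{Wan}.

\begin{lemma}\label{lem:ur}
For $\ell\notin S$ and $k$ large, independently of $\ell$,
\[
 \int_{N(\bQ_\ell)}\cT(F_\ell(wu),\omega(u)\phi_\ell,h)\,du
 =\frac{L_\ell(-1,\chi\nu_1)\,L_\ell(-1,\chi\nu_2)}{L_\ell(-\frac12,\pi_\cK\times\chi)\,L_\ell(-2,\chi^\bQ)}\;\cT(\varphi_\ell,\phi_\ell,h).
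\]
\end{lemma}

\begin{proof}
We drop $\ell$ from the notation. For an unramified character $\mu$, let $f_\mu$ be the spherical function on $H^\square$ with $f_\mu(1)=1$ that transforms on the left by $\mu\circ\det_\Delta$. The unramified doubling formula \cite[Proposition 3]{LR} says that $\int_Hf_\mu(g)\,g\,dg$ acts on a spherical eigenvector with base change parameter $\Pi$ by
\[
 Z(\Pi,\mu)=\frac{L(-\frac12,\Pi\times\mu)}{L(0,\mu^\bQ)\,L(-1,\mu^\bQ\eta)} .
\]
Let $f$ be the analogous function on $\U(\bV\oplus(-V))$, for the character $\chi$ and the isotropic subspace $\cK e\oplus\Delta$. It restricts to $f_\chi$ on $H^\square$. Then
\[
 \int_Hf(g^{-1}g')\,g\varphi\,dg=Z(\pi_\cK,\chi)\,F(g')\qquad(g'\in G).
\]
Indeed both sides are spherical and satisfy \eqref{eq:ind}, and they agree at $1$ because $\pi$ is self-dual. Substitute this formula and use the invariance of $\cT$. We find that $Z(\pi_\cK,\chi)$ times our integral is
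\begin{equation}\label{eq:double}
 \int_H\int_Nf(wug)\,\cT(\varphi,\omega(ug)\phi,gh)\,du\,dg .
\end{equation}
The same substitution, with $|\chi|$ and the trivial representation, proves absolute convergence.

For $g\in H^\square$ and $\Phi\in\omega^\square$, put
\[
 J(g,\Phi)=\int_{u(\Delta,0)\backslash N^\square}f(wug)\,\ol{\mathrm{tr}(\omega^\square(ug)\Phi)}\,du .
\]
The domain can be identified with $N$. After integration over the centre against $\bar\psi$, the function $f(wug)$ has compact support modulo the centre, because it is a smooth vector in a Schr\"odinger model of $N^\square$.

An element stabilizing $\Delta$ acts on $V^\square/\Delta$ with modulus $|\det_\Delta|^{-1}$. By (W2), $J$ therefore transforms on the left by $\mu\circ\det_\Delta$, where $\mu=\chi\lambda^{-1}|\cdot|^{-1/2}$. The functional $J(1,\cdot)$ is invariant under $N^\square(\bZ_\ell)$, so it is a multiple of the pairing with the spherical unit vector $\Phi_0=\phi\otimes\bar\phi$. The matrix coefficient $(\omega(u(x,t))\phi,\phi)$ is supported on integral $x$, so the multiple is
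\[
 J(1,\Phi_0)=\int_{\bQ_\ell}f(wu(0,t))\,\ol{\psi(t)}\,dt=1+\int_{|t|>1}\chi(t)^{-1}\ol{\psi(t)}\,dt=L(0,\chi^\bQ)^{-1}.
\]
The Iwasawa decomposition now gives $J(g,\Phi)=L(0,\chi^\bQ)^{-1}f_\mu(g)\,(\Phi_0,\Phi)$. Taking $\Phi=\phi\otimes\bar\phi_1$ with $\phi_1$ arbitrary, we get
\[
 \int_Nf(wug)\,\ol{\omega(ug)\phi}\,du=L(0,\chi^\bQ)^{-1}f_\mu(g)\,\bar\phi\qquad(g\in H).
\]
Hence \eqref{eq:double} equals $L(0,\chi^\bQ)^{-1}Z(\nu_1\lambda\oplus\nu_2\lambda,\mu)\,\cT(\varphi,\phi,h)$. Divide by $Z(\pi_\cK,\chi)$, using $\mu^\bQ=\chi^\bQ\eta|\cdot|_{\bQ_\ell}^{-1}$.
\end{proof}

\subsection{The place $p$}

\begin{lemma}\label{lem:p}
We have $\displaystyle\int_{N(\bQ_p)}\cT(F_p(wu),\omega(u)\phi_p^\sharp,h)\,du\doteq\cT(\varphi_p,\phi_p,h)$.
\end{lemma}

\begin{proof}
Take $u$ as in \eqref{eq:Schr}. Put $y=\bfb/z$ and $z'=z(1-y\bfc)$, so that $du=|z|^2\,dz\,dy\,d\bfc$. Matrix multiplication shows that
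\[
 wu=\begin{pmatrix}-1/z'&*&*\\&1_2-\bfc y&*\\&&z\end{pmatrix}\begin{pmatrix}1&&\\&1_2&\\&y&1\end{pmatrix}\bar\sn\begin{pmatrix}-\bfc/z'\\1/z'\end{pmatrix}.
\]
So $F_p(wu)$ vanishes unless $\max(1,|\bfc|)\le p^{-n}|z'|$. In that case
\[
 F_p(wu)=(\chi_\fp\chi_\fpb)(z)^{-1}\,\chi_\fpb(y\bfc-1)^{-1}\,v(y)\;(1_2-\bfc y)\cdot\varphi_p .
\]
On the other hand,
\[
 \omega(u)\phi^\sharp_p(s)=\psi'\big(z(1+y(s-\bfc))\big)\,\phi^\sharp_p(s-\bfc),
\]
and $1+y(s-\bfc)\in1+p^n\bZ_p$ on the support.

Fix $y$ and $\bfc$, and integrate over a set $|z|=p^i$. Since $\chi_\fp\chi_\fpb$ has conductor $p^n$, the result vanishes unless $i=n$. For $i=n$ we get a Gauss sum that is independent of $s$ and is $\doteq1$. As $|y|<1$, the support condition then says exactly that $\bfc\in\bZ_p^2$. For such $\bfc$ the matrix $1_2-\bfc y$ fixes $\varphi_p$. The integral is therefore
\[
 \doteq\int_{\bZ_p^2}\Phi(\bfc)\,\cT\big(\varphi_p,\phi_p^\sharp(\cdot-\bfc),h\big)\,d\bfc=p^{-2n}\,\cT(\varphi_p,\ol\Phi,h),
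\]
where
\[
 \Phi(\bfc)=\mathbf 1_{\bZ_p^2}(\bfc)\int v(y)\,\chi_\fpb(1-y\bfc)^{-1}dy .
\]

Averaging over translations of $y$ by $p^{r'}\bZ_p^2$ shows that $\Phi$ is supported on $p^{n-r'}\bZ_p^2$. Since $n\ge2r'$, there is $a\in p^{-n}\bZ_p^\times$, independent of $j$, with $\chi_\fpb(1-t)^{-1}=\psi'(at)$ for $t\in p^{n-r'}\bZ_p$. By \eqref{eq:v}, $\ol{\Phi(\bfc)}=\phi_p(a\bfc)$ on $p^{n-r'}\bZ_p^2$, and both sides vanish elsewhere. So $\ol\Phi$ is a dilate of $\phi_p$, which proves the lemma.
\end{proof}

\section{Proof of the divisibility}

By a \emph{germ} at $x\in\cW$ we mean a continuous homomorphism $y:\Lambda\to A=E[[T]]$ that reduces to $x$ modulo $T$, where $E/\hat L^{\rm ur}$ is finite. Put $V_{y,r}=\bfT\otimes_yA/T^r$. Let $\Sel^S(V_{y,r})\subset H^1(G_S,V_{y,r})$ consist of the classes that are trivial at $\fpb$. Let $\Sel(V_{y,r})$ be the subspace of those that are also unramified outside $p$, and put
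\[
 s(y)=\sup_r\,\dim_E\Sel(V_{y,r}).
\]
The usual duality theorems apply with coefficients in $E$: modulo any power of $p$, a lattice comes from a finite Galois module by extension of scalars.

\subsection{The congruence and the lattice construction}\label{sec:lattice}
Let $\alpha,\beta$ be as in \eqref{eq:EisGal}, now with $\chi=\xi\Psi$. Thus $\bfT[1/p]=\Hom(\alpha,\rho)$. The image of $G_\fpb$ in $\Gamma_\cK$ is open, so we can fix $g_0\in G_\fpb$ whose image is a nontrivial element of $\Gamma_\cK^+$. Then
\[
 b_1=\big(\alpha(g_0)-\beta(g_0)\big)\det\big(\rho(g_0)-\alpha(g_0)\big)
\]
is a nonzero element of $\Lambda^+$.

\begin{lemma}\label{lem:cyc}
There is a nonzero $b_2\in\Lambda^+$ such that $H^1(G_S,\beta/\alpha)\to H^1(\cK_\fpb,\beta/\alpha)$ is injective at every $x$ with $b_2(x)\ne0$.
\end{lemma}

\begin{proof}
At $x$, the character $\beta/\alpha$ extends to a character $\varrho$ of $G_{\bQ,S}$. It is the product of a fixed finite order character and a character of the cyclotomic $\bZ_p$-extension, and the latter determines $(x/\xi)|_{\Gamma_\cK^+}$. So we may exclude finitely many $\varrho$.

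Let $\varrho'$ be $\varrho$, $\varrho\eta$ or one of their Tate duals. We may assume that $H^0(\bQ_\ell,\varrho')=0$ for $\ell\in S$. Then the local $H^2$ vanish for $\ell\in S$, and so do the local $H^1$ for $\ell\ne p$. The everywhere locally trivial classes embed in $\Hom_{\rm Gal}(X_\infty,\varrho')$, where $X_\infty$ is the unramified Iwasawa module of the cyclotomic tower over a fixed abelian field. By Iwasawa's theorem $X_\infty[1/p]$ is finite-dimensional, so we may assume that these classes vanish.

Poitou--Tate duality now gives $H^2(G_{\bQ,S},\varrho')=0$. By the Euler characteristic formula, $H^1$ vanishes for the even one of $\varrho,\varrho\eta$. So $H^1(G_S,\beta/\alpha)$ is the $H^1$ over $\bQ$ of the odd one. A class in it that is trivial at $p$ is locally trivial everywhere, hence zero.
\end{proof}

Let $b$ be the product of $b_1$, $b_2$, the denominator of $\cL_\bQ^S$, and the numerators and denominators of $\cL_1,\cL_2$. By Proposition~\ref{prop:aux}, $b\notin\fP$.

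\begin{thm}\label{thm:line}
Suppose that $x$ has finite order on $I_\fp$ and that $b(x)\ne0$. Let $y$ be the germ given by expansion at $x$ along $\cW_x$. Then $y(\cL)\ne0$ and $s(y)\ge\ord_Ty(\cL)$.
\end{thm}

\begin{proof}
The values $\cL(\chi_j)$ are nonzero by absolute convergence, so $y(\cL)\ne0$. We may assume that $\ord_Ty(\cL^S)\ge1$.

\emph{Step 1: the congruence.} Let $r$ be minimal with $T^r\bfE\in\cM\otimes_\bI A$. By Theorem~\ref{thm:FJ},
\begin{equation}\label{eq:r}
 r\ge\ord_Ty(\cL^S).
\end{equation}
By Proposition~\ref{prop:family} and Theorem~\ref{thm:control}(2), $T^r(\bfE-\bfG)$ lies in $\cM^0\otimes A$. It is not divisible by $T$, and modulo $T^r$ it is an eigenvector with eigenvalues $\lambda_{\rm Eis}$. This gives a surjection $\bT\otimes A\to A/T^r$. Let $R$ be the local factor through which it passes, and $I\subset R$ the kernel. By Proposition~\ref{prop:Gal}, $R$ is a reduced finite flat $A$-algebra, and
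\[
 \Tr\equiv\alpha+\operatorname{tr}\rho+\beta,\qquad\varsigma\equiv\alpha|_{G_\fpb}\pmod I .
\]
Since $\pi_q$ is special, $\pi$ has no complex multiplication and $\rho|_{G_S}$ is absolutely irreducible. As $b_1(x)\ne0$, the three residual constituents are distinct.

\emph{Step 2: the matrix algebra.} Put $\mathscr R=R[G_S]/\ker\Tr$. By Proposition~\ref{prop:Gal}, the characteristic polynomial of $g_0$ factors as $(Z-\varsigma(g_0))\,\mathsf q(Z)$. At a classical point, $\mathsf q(g_0)$ maps $\sigma$ into the line given by that proposition. By Zariski density,
\[
 (g-\varsigma(g))\,\mathsf q(g_0)=0\quad\text{in }\mathscr R\qquad(g\in G_\fpb).
\]
The element $\mathsf q(\varsigma(g_0))$ is a unit because $b_1(x)\ne0$. So $\mathsf e_1=\mathsf q(g_0)/\mathsf q(\varsigma(g_0))$ is an idempotent lifting the residual projector onto $\alpha$. It satisfies $g\mathsf e_1=\varsigma(g)\mathsf e_1$ for $g\in G_\fpb$.

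We use the structure theorem for residually multiplicity-free pseudo-characters \cite[Theorem 1.4.4 and \S1.5]{BC}. It realizes $\mathscr R$ in $M_4(R[1/T])$ as an algebra of block matrices of type $(1,2,1)$, with $\mathsf e_1$ as first idempotent. The entries of the block $(i,j)$ range over a finite $R$-module $A_{ij}$, and
\[
 A_{ii}=R,\qquad A_{ij}A_{jl}\subset A_{il},\qquad A_{ij}A_{ji}\subset I\quad(i\ne j).
\]
The blocks $g_{ij}$ of $g\in G_S$ depend continuously on $g$, and their entries generate $A_{ij}$. Modulo $I$, the diagonal blocks are $\alpha,\rho,\beta$. By our choice of $\mathsf e_1$, the blocks $g_{21}$ and $g_{31}$ vanish for $g\in G_\fpb$.

\emph{Step 3: $A_{31}=A_{32}A_{21}$.} Otherwise take a nonzero $R$-linear map $A_{31}/A_{32}A_{21}\to E$. Applying it to $g_{31}/\alpha(g)$ gives a nonzero cocycle with values in $\beta/\alpha$ that vanishes on $G_\fpb$. It is not a coboundary, since it vanishes at $g_0$ and $g_0$ acts nontrivially. This contradicts Lemma~\ref{lem:cyc}.

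\emph{Step 4: $A_{21}$ is a faithful $R$-module.} Otherwise $A_{21}$ vanishes in some field factor of $R[1/T]$, and so does $A_{31}$ by Step 3. On the corresponding component of $\bT$, after a finite extension, $\Tr$ then has a one-dimensional constituent $\tilde\alpha$. It lifts $\alpha$ and restricts to $\varsigma$ on $G_\fpb$. By (G1), $\tilde\beta=\tilde\alpha^{-c}\epsilon^{-1}$ is also a constituent. It lifts $\beta$, so it differs from $\tilde\alpha$.

Specialize at classical points of large weight $k$. Both characters occur in $\sigma$, so they come from algebraic Hecke characters. At $\fpb$, the character $\tilde\alpha$ has weight $k-2$, so $\tilde\beta$ has weight at most $1$ by (G2). At $\fp$, the character $\tilde\beta$ has weight $1-k$. For a fixed split $\fv\mid\ell$ outside $S$ we get
\[
 |\tilde\beta(\Frob_\fv)|\ge\ell^{(k-2)/2}\quad\text{in }\bC ,
\]
which contradicts (G4).

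\emph{Step 5: the Selmer classes.} By Step 4, the Fitting ideal of $A_{21}$ over $R$ is zero. So is that of $A_{21}/IA_{21}$ over $R/I=A/T^r$. Hence $\dim_EA_{21}/IA_{21}\ge r$.

By Step 3, $A_{23}A_{31}\subset IA_{21}$. So for each $A$-linear $f:A_{21}/IA_{21}\to A/T^r$, the map $g\mapsto f(g_{21})/\alpha(g)$ is a cocycle with values in $V_{y,r}$. It vanishes on $G_\fpb$ and determines $f$. Since $g_0-1$ is invertible on $V_{y,r}$, it is a coboundary only if it is zero. Thus $\dim\Sel^S(V_{y,r})\ge r$.

Finally, let $\fv\nmid p$. Local duality shows that the unramified classes in $H^1(\cK_\fv,V_{y,r})$ have codimension $\dim H^0(\cK_\fv,V_{y,r}^\vee(1))$. This is the dimension of the kernel of $1-\Frob_\fv$ on $(\rho\otimes\chi)^{I_\fv}\otimes A/T^r$, which is at most $\ord_Ty(\cE_\fv)$. By \eqref{eq:r},
\[
 \dim\Sel(V_{y,r})\ge\ord_Ty(\cL^S)-\sum_\fv\ord_Ty(\cE_\fv)=\ord_Ty(\cL).\qedhere
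\]
\end{proof}

\subsection{From lines to height one primes}\label{sec:lines}

\begin{lemma}\label{lem:descent}
If $y$ is a germ at $x$ and $b_1(x)\ne0$, then $s(y)\le\length_A(X\otimes_yA)$.
\end{lemma}

\begin{proof}
Let $J$ be a discrete $\Lambda_0$-module. For $\fv\nmid p$, the character $\Psi$ is unramified and $I_\fv$ has $p$-cohomological dimension one. So $H^1(I_\fv,\bfT\otimes J)=C_\fv\otimes_{\cO_L}J$ for a finitely generated $\cO_L$-module $C_\fv$. Let $\mathcal Z(J)$ be the module of cocycles $G_S\to\bfT\otimes J$ that vanish on $G_\fpb$ and map to zero in every $(C_\fv/\text{torsion})\otimes J$. This functor is left exact and commutes with direct limits. Hence $\mathcal Z(J)=\Hom_{\Lambda_0}(X',J)$, where $X'=\mathcal Z(\Lambda_0^*)^*$.

As $\Lambda_0^*$ is divisible, $\mathcal Z(\Lambda_0^*)$ maps to $X^*$. The kernel consists of coboundaries of elements fixed by $g_0$, so it is killed by $\det(g_0-1\mid\bfT)$. Therefore $X\otimes A\to X'\otimes A$ is surjective.

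A class in $\Sel(V_{y,r})$ has a unique representative that vanishes on $G_\fpb$. Scaling it into a lattice and reducing modulo powers of $p$, we obtain an embedding of $\Sel(V_{y,r})$ in $\Hom_{\Lambda_0}(X',A/T^r)$. This space has dimension $\length(X'\otimes A/T^r)$.
\end{proof}

Put $\chi^\iota=\chi^{-c}\epsilon^2$. This maps $\cW$ isomorphically onto the space $\cW^\iota$ attached to $\xi^\iota$. All our results apply to $\cW^\iota$ as well. The next lemma is the analytic functional equation together with a pointwise form of the algebraic one \cite{Gr89}.

\begin{lemma}\label{lem:FE}
The functions $\cL(\chi)$ and $\cL(\chi^\iota)$ differ by a unit of $\Lambda[1/p]$. If $y$ is a germ at $x$ and $b_1(x)b_1(x^\iota)\ne0$, then $s(y)=s(y^\iota)$.
\end{lemma}

\begin{proof}
Consider the characters of type $(0,2)$ that are ramified at both $\fp$ and $\fpb$. They are Zariski dense, and $\iota$ preserves these conditions. For them, \eqref{eq:intp} and the complex functional equation show that $\cL(\chi)$ is $\cL(\chi^\iota)$ times a nonzero constant and the product of the epsilon factors at the finite places away from $p$. The character $\tau=\chi/\xi$ is unramified at those places. So the product is a constant times the value of $\tau$ at a fixed element of $\Gamma_\cK$.

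Conjugation by $c$ identifies $V_{y,r}^\vee(1)$ with $V_{y^\iota,r}$. It carries the dual local conditions to those that define $\Sel(V_{y^\iota,r})$. By hypothesis, $H^0(\cK_\fpb,V_{y,r})$ and $H^0(\cK_\fp,V_{y,r}^\vee(1))$ vanish, and so do the global invariants. The Greenberg--Wiles formula \cite[(8.7.9)]{NSW} gives
\[
 \dim\Sel(V_{y,r})-\dim\Sel(V_{y^\iota,r})=\dim H^1(\cK_\fp,V_{y,r})-\dim H^0(\cK_\fp,V_{y,r})-\dim V_{y,r}.
\]
The right side is zero by the local Euler characteristic formula.
\end{proof}

\begin{lemma}\label{lem:meet}
There are infinitely many $x\in Z(\fP)$ such that $x$ or $x^\iota$ has finite order on $I_\fp$.
\end{lemma}

\begin{proof}
Let $\gamma_\fp,\gamma_\fpb$ generate the saturations of the two inertia subgroups of $\Gamma_\cK$. For $x=\xi\tau$, the two conditions say that $\tau(\gamma_\fp)$, respectively $\tau(\gamma_\fpb)$, lies in a certain coset of $\mu_{p^\infty}$.

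Let $\fP=(f)$. The reduction of $f$ in the factorial ring $\ol{\mathbb F}_p[[\Gamma_\cK]]$ is neither zero nor a unit. The primes $\gamma_\fp-1$ and $\gamma_\fpb-1$ of this ring are not associated. So for one of them, say $T_1$, the reduction of $f$ is not a unit times a power of $T_1$. Complete $T_1$ to a system of coordinates $T_1,T_2$ on $\cW$. Then $f\equiv T_1^af_1\bmod\varpi_L$, where the reduction of $f_1(0,T_2)$ is neither zero nor a unit.

If $|z|<1$ is close enough to $1$, the series $z^{-a}f(z,T_2)$ is integral and has that same reduction. By Weierstrass preparation it has a zero. Every coset of $\mu_{p^\infty}$ in the $1$-units contains $1+z$ for infinitely many such $z$.
\end{proof}

\subsection{The main theorem}

\begin{thm}[Castella--Liu--Wan]\label{thm:main}
Let $p\ge3$ split in $\cK$. Let $\pi$ have weight $2$, trivial character and square-free level prime to $p$, divisible by a prime that does not split in $\cK$. Let $\xi$ have type $(0,k_0)$ with $k_0$ even.
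\begin{enumerate}
\item Put $\mathcal R=\Lambda\otimes_{\cO_L[[\Gamma_\cK^+]]}\Frac\cO_L[[\Gamma_\cK^+]]$. Then $\operatorname{char}_{\mathcal R}(X\otimes\mathcal R)\subset(\cL)$.
\item We have $\cL\in\Lambda$. Let $\omega_p$ be the Teichm\"uller character, and put $\xi_0=\xi|\cdot|^{-k_0/2}$ and $\xi_1=\xi_0\cdot\omega_p^{-1}\circ\Nm$. Suppose that
\begin{itemize}
\item[--] $\bar\rho|_{G_\cK}$ is absolutely irreducible;
\item[--] $\xi_0^\bQ=\omega_p^2$ and $k_0\equiv0\bmod2(p-1)$;
\item[--] the local root number of $\pi_\cK\times\xi_1$ is $1$ at every finite non-split place;
\item[--] the conductor of $\xi$ is divisible only by split primes.
\end{itemize}
Then $\operatorname{char}_{\Lambda[1/p]}(X\otimes\Lambda[1/p])\subset(\cL)$.
\end{enumerate}
\end{thm}

\begin{rmk}
In \cite{CLW} the second and third conditions are printed with $\xi$ and $\xi_0$ in place of $\xi_0$ and $\xi_1$. We have stated them in the normalization needed to apply Hsieh's theorem, as is done there. Note that $\xi^\bQ$ has infinite order unless $k_0=0$, and that $\xi_1$ is the conjugate self-dual twist, whose root numbers are signs. The hypothesis of \cite{CLW} at the prime $2$ and the hypothesis $\xi_\fp\not\equiv\xi_\fpb$ are not used. Residual irreducibility is used only for the last assertion.
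\end{rmk}

\begin{proof}
(1) By Lemma~\ref{lem:int}, it is enough to prove \eqref{eq:goal}. Let $\fP=(f)$ be non-cyclotomic. Suppose that $l=\length(X\otimes\Lambda_\fP)$ is less than $\ord_\fP\cL$. The Fitting ideal of $X\otimes\Lambda$ contains $f^lf_0$ for some $f_0\notin\fP$.

Apply \S\ref{sec:lattice} both to $\fP$ on $\cW$ and to $\fP^\iota$ on $\cW^\iota$, and call the resulting elements $b$ and $b'$. The function $f_0(x)b(x)b'(x^\iota)$ has finitely many zeros on $Z(\fP)$. By Lemma~\ref{lem:meet}, there is a point $x\in Z(\fP)$ outside them such that $x$ or $x^\iota$ has finite order on $I_\fp$.

In the first case let $y$ be the germ of Theorem~\ref{thm:line}. In the second case take the germ of that theorem at $x^\iota$, transport it by $\iota$, and use Lemma~\ref{lem:FE}. In both cases $y(\cL)\ne0$ and $\ord_Ty(\cL)\le s(y)$. By Lemma~\ref{lem:descent} and base change for Fitting ideals,
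\[
 (l+1)\ord_Ty(f)\le\ord_Ty(\cL)\le s(y)\le\length_A(X\otimes_yA)\le l\,\ord_Ty(f).
\]
Since $0<\ord_Ty(f)<\infty$, this is a contradiction.

(2) Integrality is Lemma~\ref{lem:int}. The second condition shows that $\xi_1|\cdot|\in\cW$ and that $\xi_1^\bQ=1$. Twist $\xi_1$ by a character of $\Gamma_\cK/\Gamma^+_\cK$ to obtain a character $\xi_2$ of type $(-1,1)$. This does not change the components at finite non-split places.

We use \cite[Theorems A and B]{HsR} in the following case. Suppose that the level of $\pi$ is square-free, that the conductor of $\xi_2$ is split, that the root numbers at the non-split primes dividing the level are $1$, and that $\bar\rho|_{G_\cK}$ is absolutely irreducible. Then the values \eqref{eq:intp} at the anticyclotomic twists of $\xi_2|\cdot|$ are interpolated, up to a unit, by the square of an integral power series with $\mu$-invariant zero.

So $\cL$ has $\mu$-invariant zero on this anticyclotomic line. A cyclotomic prime is generated by a non-unit of $\Lambda^+$, and such an element restricts on the line to a constant in the maximal ideal. Hence no cyclotomic prime divides $\cL$, and the assertion follows from \eqref{eq:goal}.
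\end{proof}

\end{document}
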